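\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Elliptic inequalities on directed graphs]{Superlinear elliptic inequalities on directed weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35J61; Secondary 35R02, 35B53, 31C20, 60J10}
\keywords{Semi-linear elliptic inequality, directed graph, non-reversible Markov chain, volume growth, sector condition}

\begin{abstract}
Let $\Delta$ be the generator of an irreducible Markov chain with an invariant measure $\mu$. The underlying graph may be directed and need not be locally finite. We associate with the chain a crossing time $T(r)$ and prove that $\Delta u+u^\sigma\le0$, $\sigma>1$, has no positive solution if
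\[
\sum_n\Big(\frac{n}{\mu(B_{R_n})}\Big)^{\sigma-1}=\infty\qquad\text{for some radii with }T(R_n)\gtrsim n .
\]
On symmetric graphs $T(r)\gtrsim r^2$. This recovers the theorem of Gu, Huang and Sun, and also their conjecture, which was proved by Gu, Hao, Huang and Sun. More generally we obtain tests of the form $\sum_n n^{\beta\sigma-1}\mu(B_n)^{1-\sigma}=\infty$. For the graph distance, $\beta=1$ is valid on every directed graph, $\beta=2$ is valid under the sector condition, and the values in between are governed by the asymmetry of the weights. Long-range and subdiffusive walks are covered as well. Examples show that each of these tests is optimal for every monotone volume profile.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a \emph{weighted graph} $(V,\mu)$ is a countably infinite set $V$ with weights $\mu_{xy}\ge0$ such that
\begin{equation}\label{balance}
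\mu(x):=\sum_{y}\mu_{xy}=\sum_y\mu_{yx}\in(0,\infty)\qquad\text{for all }x\in V.
\end{equation}
A \emph{path} is a sequence $\gamma=(x_0,\dots,x_n)$ with all $\mu_{x_{i-1}x_i}>0$, and we assume that there is a path from any vertex to any other. Loops are allowed. We assume neither $\mu_{xy}=\mu_{yx}$ nor local finiteness. Equivalently, $P(x,y)=\mu_{xy}/\mu(x)$ is the kernel of an arbitrary irreducible Markov chain $(X_n)$, and $\mu$ is an invariant measure for it. Write $\nabla_{xy}f=f(y)-f(x)$ and
\[
\Delta u(x)=Pu(x)-u(x)=\frac1{\mu(x)}\sum_y\mu_{xy}\nabla_{xy}u .
\]

Fix $o\in V$ and a function $\rho:V\to[0,\infty)$ with $\rho(o)=0$ such that the \emph{balls} $B_r=\{\rho\le r\}$ have finite volume $\mu(B_r)=\sum_{x\in B_r}\mu(x)$. The main example is the graph distance from $o$, with orientations ignored. We ask which growth of $\mu(B_r)$ excludes positive solutions of
\begin{equation}\label{E}
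\Delta u+u^\sigma\le0\quad\text{in }V,\qquad\sigma>1 .
\end{equation}
As usual, $H\lesssim K$ means $H\le CK$ for a constant $C$, and $H\approx K$ means $H\lesssim K\lesssim H$.

Consider first symmetric, locally finite graphs with the graph distance. If $\sum_n n/\mu(B_n)=\infty$, the walk is recurrent (see \cite{W}), and \eqref{E} has no positive solution. The nonlinear term allows much faster growth. Following the work of Grigor'yan and Sun on manifolds \cite{GS}, Gu, Huang and Sun \cite{GHS} proved nonexistence when
\[
\mu(B_n)\lesssim n^{\frac{2\sigma}{\sigma-1}}(\ln n)^{\frac1{\sigma-1}},
\]
under their condition $(p_0)$ that the nonzero values of $P$ are bounded away from zero. In analogy with a conjecture of Grigor'yan, Sun and Verbitsky \cite{GSV}, they conjectured that
\begin{equation}\label{conj}
\sum_{n=1}^\infty\frac{n^{2\sigma-1}}{\mu(B_n)^{\sigma-1}}=\infty
\end{equation}
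alone is sufficient. Gu, Hao, Huang and Sun \cite{GHHS} proved this, also for potentials and intrinsic path metrics, by decomposing the electric current of the Green function into paths. The conjecture on manifolds was proved by Qin and Sun \cite{QS}.

We show that \eqref{conj} is a special case of a test that holds on every weighted graph in the above sense. The time $r^2$ which is implicit in \eqref{conj} is replaced by the following quantity.

The \emph{weight} of a path is $w(\gamma)=\mu(x_0)\prod_{i=1}^nP(x_{i-1},x_i)$. Let $a<b$ and $S\subset V$. A path is a \emph{crossing of $(a,b]$ through $S$} if
\[
\rho(x_0)>b,\qquad a<\rho(x_i)\le b\ \ (0<i<n),\qquad\rho(x_n)\le a,\qquad x_1,\dots,x_n\in S .
\]
Let $J_S(a,b)$ be the total weight of these crossings. For symmetric weights, $J_V(a,b)$ is the effective conductance between $B_a$ and $V\setminus B_b$. Fix any $N\ge1$ and define the \emph{crossing time}
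\begin{equation}\label{T}
T(r)=\inf\Big\{\Big(\frac r{b-a}\Big)^{N}\frac{\mu(S)}{J_S(a,b)}:\ \frac r2\le a<b\le r,\ S\subset B_r\text{ finite},\ J_S(a,b)>0\Big\}.
\end{equation}
The ratio $\mu(S)/J_S$ is mass divided by flux, and is at least the mean length of a crossing; see \eqref{length}. Our main result is the following.

\begin{theorem}\label{main}
Let $(V,\mu)$ be any weighted graph, and let $R_n>0$ be radii such that $T(R_n)\gtrsim n$ for large $n$. If
\begin{equation}\label{test}
\sum_{n=1}^\infty\Big(\frac n{\mu(B_{R_n})}\Big)^{\sigma-1}=\infty,
\end{equation}
then every nonnegative solution of \eqref{E} vanishes identically.
\end{theorem}

The crossing time can be estimated from explicit conditions. We say that the \emph{steps are bounded} if $|\nabla_{xy}\rho|$ is bounded over all pairs with $\mu_{xy}>0$, as it is for the graph distance. Put
\[
s_{xy}=\frac{\mu_{xy}+\mu_{yx}}2,\qquad D(f)=\frac12\sum_{x,y}s_{xy}(\nabla_{xy}f)^2 .
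\]
The \emph{sector constant} $K(r)$ is the least $K\ge1$ such that
\[
\Big|\sum_{x,y}\frac{\mu_{xy}-\mu_{yx}}2f(x)\tilde f(y)\Big|\le K\sqrt{D(f)D(\tilde f)}
\]
for all real $f,\tilde f$ with finite support in $B_r$. The \emph{sector condition} means that $\sup_rK(r)<\infty$.

\begin{theorem}\label{cases}
Assume one of the following, with constants independent of $x\in V$ and $r$.
\begin{enumerate}
\item[(a)] $1\le\beta\le2$, the steps are bounded, and
\[
\sum_y|\mu_{xy}-\mu_{yx}|\lesssim(1+\rho(x))^{1-\beta}\mu(x).
\]
\item[(b)] $1\le\beta\le2$, the steps are bounded, and $K(r)\lesssim r^{1-\beta/2}$ for $r\ge1$.
\item[(c)] Either $0<\beta<1$, or $1\le\beta\le2$ and the sector condition holds; moreover
\[
\sum_ys_{xy}\min\{1,(\nabla_{xy}\rho)^2/r^2\}\lesssim r^{-\beta}\mu(x)\qquad(r\ge1).
\]
\item[(d)] $\beta>0$, and there is $c>0$ such that for all $r>0$
\[
\mathbb P_x\big(\rho(X_n)\ge\rho(x)-r\ \text{ for all }n\le cr^\beta\big)\ge c,\qquad
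\sum_{y:\,\rho(y)>\rho(x)+r}\mu_{yx}\lesssim r^{-\beta}\mu(x).
\]
\end{enumerate}
Then $T(r)\gtrsim r^\beta$ for large $r$ and a suitable $N$. Consequently, if
\begin{equation}\label{beta}
\sum_{n=1}^\infty\frac{n^{\beta\sigma-1}}{\mu(B_n)^{\sigma-1}}=\infty,
\end{equation}
then every nonnegative solution of \eqref{E} vanishes identically.
\end{theorem}

Condition \eqref{beta} holds, for instance, if $\mu(B_n)\lesssim n^{\frac{\beta\sigma}{\sigma-1}}(\ln n)^{\frac1{\sigma-1}}$. It is optimal in all four cases and for every admissible $\beta$: any monotone volume bound that makes the series converge is satisfied by a graph of the same class on which even the equation $\Delta u+u^\sigma=0$ has a positive solution (Theorem \ref{sharp}). We do not claim that \eqref{test} is necessary for nonexistence on an individual graph.

\begin{remark}
Symmetric graphs with the graph distance satisfy (a) with $\beta=2$, so Theorem \ref{cases} contains the volume tests of \cite{GHS,GHHS} recalled above. The same test \eqref{conj} now holds in the following further situations:
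\begin{itemize}
\item the steps are bounded and the relative asymmetry of the weights is $O(1/\rho)$;
\item the steps are bounded and the weights are a superposition of directed cycles of bounded length, since the sector condition then holds \cite{M};
\item the weights are symmetric and the jumps of $\rho$ have uniformly bounded second moments, with no local finiteness;
\item the chain lives on $\mathbb Z^m$ with $\rho(x)=|x|$ and has bounded jumps of mean zero, since (d) then follows from Kolmogorov's inequality.
\end{itemize}
For $\beta=1$ the inequality in (a) is automatic. Thus $\sum_n(n/\mu(B_n))^{\sigma-1}=\infty$ is the optimal test for general directed graphs. In particular \eqref{conj} is not sufficient without symmetry, even under $(p_0)$; see Remark \ref{p0}.
\end{remark}

\begin{remark}
The second condition in (d) is automatic for bounded steps. With $\beta>2$, case (d) raises the exponent $\frac{2\sigma}{\sigma-1}$ to $\frac{\beta\sigma}{\sigma-1}$ for subdiffusive walks, using no heat kernel or Green function estimates. For symmetric graphs with two-sided exit time bounds, this conclusion is also within reach of the Green function criteria of \cite{GHHS}.
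\end{remark}

\begin{remark}
A condition such as \eqref{balance} is needed for the volume to be meaningful, because multiplying each row $(\mu_{xy})_y$ by its own positive constant does not change $\Delta$. Every irreducible chain on a locally finite graph has an invariant measure \cite{H}, and any one of them may be used.

Potentials cause no extra difficulty. For $\Delta u+\Phi u^\sigma\le0$ with $\Phi>0$, put $\nu=\Phi\mu$. Theorem \ref{main} and Proposition \ref{sector} hold with the same proofs if $\nu$ replaces $\mu$ in $\mu(S)$ in \eqref{T}, in \eqref{test}, and on the right of \eqref{moment}. This includes the intrinsic metric theorem of \cite{GHHS}.
\end{remark}

On symmetric graphs, volume tests are also known for the $p$-Laplacian \cite{GHHSp}, for systems \cite{GHHSs}, for the heat inequality \cite{GHHSf}, and for fractional powers of the Laplacian \cite{C}. See also \cite{MPS} for potentials and \cite{KL} for nonlocal operators on $\mathbb R^m$. For non-symmetric operators, the linear question of recurrence is studied in \cite{GL,PPS}, and Carne--Varopoulos bounds in \cite{M}.

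As in \cite{GHHS}, the proof of Theorem \ref{main} first shows that a positive solution forces the Green function into $\ell^\sigma(\mu)$. This step adapts an argument of Brezis and Cabr\'e \cite{BC} and of Grigor'yan and Verbitsky \cite{GV}. The main new step is a lower bound for the Green function, Lemma \ref{key}. Without symmetry there is no Thomson principle, so we work with the trajectories of the walk rather than with the electric current. We show that most trajectories arriving at $o$ cross some thin annulus inside a level set of the Green function, at a nearly constant level. The choice of annuli and levels is in the spirit of De Giorgi's iteration.

Section \ref{s2} contains the proof of Theorem \ref{main}. In Section \ref{s3} we estimate the crossing time, for general scale functions, and deduce Theorem \ref{cases}. Section \ref{s4} contains the examples.

\section{Proof of Theorem \ref{main}}\label{s2}

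By \eqref{balance}, $P^*(x,y)=\mu_{yx}/\mu(x)$ is a Markov kernel, that of the \emph{reversed walk}. If a path is cut into consecutive pieces $\gamma',\gamma_0,\gamma''$, then its weight is the product of three factors: the probability that the reversed walk retraces $\gamma'$, the weight $w(\gamma_0)$, and the probability that the walk follows $\gamma''$.

Call $\gamma'$ an \emph{entrance path} of a set $B$ if its first vertex is its only vertex outside $B$. Read backwards, such a path is a trajectory stopped on leaving $B$. Hence:
\begin{equation}\label{entrance}
\parbox{0.8\textwidth}{the reversed probabilities of the entrance paths of $B$ that end at a given vertex add up to at most $1$.}
\end{equation}
Cut a crossing of $(a,b]$ through $S$ at one of its vertices $y\in S$. The first piece is an entrance path of $B_b$, and the second is a trajectory stopped on reaching $B_a$. Summing over $y$ and writing $|\gamma|$ for the number of steps, we get
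\begin{equation}\label{length}
\sum_{\gamma\text{ crossing of }(a,b]\text{ through }S}|\gamma|\,w(\gamma)\le\mu(S).
\end{equation}

Let $h(x)=\mathbb P_x(X_n=o\text{ for some }n\ge0)$, and let $p=1-Ph(o)$ be the probability of never returning to $o$. Let $G(x,y)=\sum_{n\ge0}P^n(x,y)$, and define $G^*$ similarly, so that $\mu(x)G(x,y)=\mu(y)G^*(y,x)$. If $p>0$, then both walks are transient, both have escape probability $p$ from $o$, and $G(x,o)=h(x)/p$.

\begin{lemma}\label{green}
If \eqref{E} has a nonnegative solution $u\not\equiv0$, then $p>0$ and $\sum_xh(x)^\sigma\mu(x)<\infty$.
\end{lemma}

\begin{proof}
Since $Pu\le u$, irreducibility gives $u>0$, and optional stopping gives $u\ge u(o)h$. Thus $Ph(o)\le Pu(o)/u(o)<1$, that is, $p>0$.

Put $z=h/u$ and $\varphi=z^\sigma u$. Then $z\le z(o)$ and $\varphi\le z(o)^{\sigma-1}h$. Young's inequality gives
\[
\varphi(y)\ge\sigma z(x)^{\sigma-1}h(y)-(\sigma-1)z(x)^\sigma u(y),
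\]
with equality for $y=x$. Average in $y$ and use $\Delta h=-p1_{\{o\}}$ together with \eqref{E}. We obtain
\[
\Delta\varphi\ge\sigma z^{\sigma-1}\Delta h-(\sigma-1)z^\sigma\Delta u\ge\sigma z(o)^{\sigma-1}\Delta h+(\sigma-1)h^\sigma .
\]
So $\psi=\sigma z(o)^{\sigma-1}h-\varphi$ is nonnegative and satisfies $\psi\ge P\psi+(\sigma-1)h^\sigma$. By iteration, $(\sigma-1)G(h^\sigma)\le\psi$. Hence $G(h^\sigma)\le CG(\cdot,o)$ for some $C$.

Let $F$ be a finite set. For $x\in F$, let $m(x)/\mu(x)$ be the probability that the reversed walk from $x$ never returns to $F$. Decomposing at the last visit to $F$, we have
\[
\sum_{x\in F}m(x)G(x,y)=\mu(y)\,\mathbb P^*_y(\text{the reversed walk visits }F).
\]
This is at most $\mu(y)$, with equality for $y\in F$. Therefore
\[
\sum_{y\in F}h(y)^\sigma\mu(y)\le\sum_{x\in F}m(x)G(h^\sigma)(x)\le C\sum_{x\in F}m(x)G(x,o)\le C\mu(o),
\]
and we let $F$ increase to $V$.
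\end{proof}

\begin{lemma}\label{key}
Assume $p>0$ and let $q>1$. There is $C=C(q,N)$ such that for all $r,t>0$
\begin{equation}\label{keyineq}
p\,\mu(o)\,T(r)\le Ct\,\mu(B_r)+Ct^{1-q}\sum_{x:\,h(x)>t}h(x)^q\mu(x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of entrance paths of $B_r$ that end at their first visit to $o$, and let $W$ be their total weight. Then $W/\mu(o)$ is the probability that the reversed walk from $o$ leaves $B_r$ before returning to $o$. This walk leaves $B_r$ almost surely, because
\[
\sum_{x\in B_r}G^*(o,x)=\sum_{x\in B_r}\frac{\mu(x)h(x)}{p\mu(o)}<\infty .
\]
Hence $p\mu(o)\le W\le\mu(o)$. For $x\in B_r$, let $g(x)\le h(x)$ be the probability that the walk from $x$ reaches $o$ before leaving $B_r$.

Define radii and levels by
\[
b_j=\frac r2+\frac r{2(j+1)}\quad(j\ge0),\qquad\lambda_j=4^{j+1}t\quad(j\ge1),\qquad\ell_j=\frac{\lambda_{j-1}}{2j^2}\ge t\quad(j\ge2).
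\]
For $\gamma\in\Gamma$, let $y_j$ be the first vertex of $\gamma$ in $B_{b_j}$. For $j\ge1$, let $\gamma_j$ be the piece of $\gamma$ that ends at this first entrance and starts at the last earlier vertex outside $B_{b_{j-1}}$. It is a crossing of $(b_j,b_{j-1}]$, possibly of a single step. All its vertices except the first are visited no earlier than $y_{j-1}$.

\medskip
Step 1. \emph{Along most paths, $g$ does not drop much.} For $j\ge2$, call $\gamma$ \emph{$j$-bad} if $g(y_{j-1})>\lambda_{j-1}$ and $\gamma$ later visits $\{g\le\ell_j\}$. Let $m_j$ be the total weight of the entrance paths of $B_r$ that end at their first vertex in $B_{b_{j-1}}$, with $g>\lambda_{j-1}$ at that vertex. Each of them continues to a path of $\Gamma$ with probability greater than $\lambda_{j-1}$, so $\lambda_{j-1}m_j\le W$. By the strong Markov property at the first later visit to $\{g\le\ell_j\}$, each continues to a $j$-bad path with probability at most $\ell_j$. So the $j$-bad paths have weight at most $\ell_jm_j\le W/(2j^2)$. Summing over $j\ge2$, the paths that are never bad have weight at least $W/2$.

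\medskip
Step 2. \emph{Each remaining path crosses a level set.} Let $\gamma$ be never bad, and let $j\ge1$ be the least index with $g(y_j)\le\lambda_j$. It exists because $g\le1$. Put
\[
S_1=B_r,\qquad S_j=B_r\cap\{h>\ell_j\}\quad(j\ge2).
\]
If $j\ge2$, then $g(y_{j-1})>\lambda_{j-1}$, and so $g>\ell_j$ from $y_{j-1}$ onwards. In all cases, $\gamma_j$ is a crossing through $S_j$ and $g\le\lambda_j$ at its end.

Fix such a crossing $\gamma_j$. The possible earlier pieces of $\gamma$ contribute a factor at most $1$, by \eqref{entrance}. The possible later pieces contribute the factor $g(y_j)\le\lambda_j$. Therefore
\[
\frac W2\le\sum_{j\ge1}\lambda_jJ_{S_j}(b_j,b_{j-1}).
\]
By monotone convergence, the bound on $J_S$ contained in \eqref{T} also holds for infinite $S\subset B_r$. Since $b_{j-1}-b_j=r/(2j(j+1))$, we get
\[
\frac W2\,T(r)\le\sum_{j\ge1}\big(2j(j+1)\big)^N\lambda_j\,\mu(S_j).
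\]
The term $j=1$ gives the first term of \eqref{keyineq}. For $j\ge2$ we have $\mu(S_j)\le\ell_j^{-q}\sum_{h>t}h^q\mu$, and $\sum_{j\ge2}j^{2N}\lambda_j\ell_j^{-q}\le Ct^{1-q}$ because $q>1$. This proves \eqref{keyineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there is a solution $u\not\equiv0$. Then Lemmas \ref{green} and \ref{key} apply. Fix $q\in(1,\sigma)$ and put $t_n=\kappa n/\mu(B_{R_n})$. If $\kappa>0$ is small, the first term on the right of \eqref{keyineq}, with $r=R_n$ and $t=t_n$, can be absorbed into the left side. So for all $n\ge n_0$
\[
n\le Ct_n^{1-q}\sum_{h>t_n}h^q\mu .
\]
In particular $t_n<1$, since $h\le1$. For $i\ge1$, every $n\ge n_0$ with $2^{-i}\le t_n<2^{1-i}$ is at most $C2^{i(q-1)}\sum_{h>2^{-i}}h^q\mu$. The same quantity therefore bounds the number of such $n$. It follows that
\[
\sum_{n\ge n_0}t_n^{\sigma-1}\lesssim\sum_{i\ge1}2^{-i(\sigma-q)}\sum_{h>2^{-i}}h^q\mu\lesssim\sum_xh(x)^\sigma\mu(x)<\infty,
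\]
which contradicts \eqref{test}.
\end{proof}

\section{Proof of Theorem \ref{cases}}\label{s3}

We give two lower bounds for $T$. The first is analytic.

\begin{proposition}\label{sector}
Let $N\ge2$, $r>0$ and $\chi=\min\{1,\max\{1/2,\rho/r\}\}$. Write $\mu_{xy}=s_{xy}+k_{xy}+e_{xy}$, where $k$ and $e$ are antisymmetric and $|k_{xy}|\le s_{xy}$. Suppose that $K\ge1$ and $\Psi>0$ satisfy
\begin{equation}\label{sec}
\Big|\sum_{x,y}k_{xy}f(x)\tilde f(y)\Big|\le K\sqrt{D(f)D(\tilde f)}
\end{equation}
for all real $f,\tilde f$ with finite support in $B_r$, and
\begin{equation}\label{moment}
\sum_y\Big(K^2s_{xy}(\nabla_{xy}\chi)^2+|e_{xy}||\nabla_{xy}\chi|\Big)\le\frac{\mu(x)}\Psi\qquad\text{for all }x\in B_r .
\end{equation}
Then $T(r)\ge c\Psi$ with an absolute constant $c>0$.
\end{proposition}

The next lemma turns the global inequality \eqref{sec} into one that is compatible with cutoff functions. It uses a phase substitution; related substitutions occur in the study of accretive operators \cite{MV}.

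\begin{lemma}\label{phase}
Under \eqref{sec}, for all real $f$ with finite support in $B_r$ and all $\theta:V\to\mathbb R$,
\[
\Big|\sum_{x,y}k_{xy}f(x)f(y)\nabla_{xy}\theta\Big|\le2K\sqrt{D(f)\,Q},\qquad Q=\sum_{x,y}s_{xy}|f(x)f(y)|(\nabla_{xy}\theta)^2 .
\]
\end{lemma}

\begin{proof}
Apply \eqref{sec} to $f\cos\theta$ and $f\sin\theta$. By the antisymmetry of $k$,
\begin{align*}
\Big|\sum_{x,y}k_{xy}f(x)f(y)\sin\nabla_{xy}\theta\Big|&\le K\big(D(f\cos\theta)+D(f\sin\theta)\big)\\
&=KD(f)+K\sum_{x,y}s_{xy}f(x)f(y)(1-\cos\nabla_{xy}\theta).
\end{align*}
Both $1-\cos z$ and $|z-\sin z|$ are at most $z^2/2$. Since $|k|\le s$ and $K\ge1$, the left side in the lemma is at most $K(D(f)+Q)$. Replacing $\theta$ by $\lambda\theta$ gives the bound $K(D(f)/\lambda+\lambda Q)$, and we minimize over $\lambda>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sector}]
Fix $r/2\le a<b\le r$ and a finite set $S$. We may assume $S\subset B_b$. Write $[z]=\min\{1,\max\{0,z\}\}$ and put
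\[
\tau=\Big[\frac{\rho-a}{b-a}\Big],\qquad M=\sum_{x\in S}\sum_y\Big(K^2s_{xy}(\nabla_{xy}\tau)^2+|e_{xy}||\nabla_{xy}\tau|\Big).
\]
Since $|\nabla\tau|\le\frac r{b-a}|\nabla\chi|$, we have $M\le(\frac r{b-a})^2\mu(S)/\Psi$. So it suffices to prove $J_S(a,b)\lesssim M$ with an absolute constant.

\medskip
Step 1. \emph{A formula for the flux.} Let $U=S\setminus B_a$. Let $f(x)$ be the probability that the first vertex outside $U$ visited by the walk from $x$, time $0$ included, lies in $S\cap B_a$. Let $f^*(x)$ be the probability that the first vertex outside $U$ visited by the reversed walk lies outside $B_b$. Then $0\le f,f^*\le1$, the function $f$ vanishes outside $S$, and $Pf=f$, $P^*f^*=f^*$ on $U$.

The total weight of the crossings, each counted as often as it uses the step $(x,y)$, is $f^*(x)\mu_{xy}f(y)$. (This is the reactive current of transition path theory \cite{MSV}.) The function $\varphi=[3\tau-1]$ drops from $1$ to $0$ along each crossing, so
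\[
J_S(a,b)=-\sum_{x,y}\mu_{xy}f^*(x)f(y)\nabla_{xy}\varphi .
\]
The rearrangement is justified by \eqref{length}.

Put $\eta=\min\{1,3\tau,3(1-\tau)\}$, $F=\eta f$ and $F^*=\eta f^*$. Both $F$ and $F^*$ are supported in $U$, and $|\nabla\varphi|,|\nabla\eta|\le3|\nabla\tau|$. If $\nabla_{xy}\varphi\ne0$, then the interval between $\tau(x)$ and $\tau(y)$ meets $[\frac13,\frac23]$, and therefore
\[
1-\eta(x)\eta(y)\le(1-\eta(x))+(1-\eta(y))\le3|\nabla_{xy}\tau| .
\]
Since $\mu_{xy}\le2s_{xy}$, it follows that
\begin{equation}\label{flux}
J_S(a,b)\le\Big|\sum_{x,y}\mu_{xy}F^*(x)F(y)\nabla_{xy}\varphi\Big|+18M .
\end{equation}

\medskip
Step 2. \emph{The energies of $F$ and $F^*$.} By \eqref{balance}, $D(F)=\sum_x\mu(x)F(x)^2-\sum_{x,y}\mu_{xy}F(x)F(y)$. Using $Pf=f$ on the support of $F$ and then symmetrizing, we get
\begin{align*}
D(F)&=\sum_{x,y}\mu_{xy}f(x)f(y)\eta(x)\big(\eta(x)-\eta(y)\big)\\
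&=\frac12\sum_{x,y}s_{xy}f(x)f(y)(\nabla_{xy}\eta)^2-\frac12\sum_{x,y}(k_{xy}+e_{xy})f(x)f(y)\nabla_{xy}(\eta^2).
\end{align*}
Only pairs with $x\in U$ or $y\in U$ contribute. Hence
\[
Q_0:=\sum_{x,y}s_{xy}f(x)f(y)(\nabla_{xy}\eta)^2\le18M/K^2,
\]
and the terms containing $e$ contribute at most $6M$.

Let $\theta=\ln\eta$ where $\eta>0$, and $\theta=0$ elsewhere. For all $x,y$,
\begin{equation}\label{log}
\Big|\frac12\nabla_{xy}(\eta^2)-\eta(x)\eta(y)\nabla_{xy}\theta\Big|\le\frac12(\nabla_{xy}\eta)^2,\qquad\eta(x)\eta(y)(\nabla_{xy}\theta)^2\le(\nabla_{xy}\eta)^2 .
\end{equation}
This is clear if $\eta(x)\eta(y)=0$. Otherwise divide by $\eta(x)\eta(y)$; with $z=\nabla_{xy}\theta$, the two claims become $|\sinh z-z|\le\cosh z-1$ and $z^2\le2(\cosh z-1)$. By \eqref{log} and Lemma \ref{phase} applied to $F$,
\[
D(F)\le Q_0+2K\sqrt{D(F)Q_0}+6M .
\]
Thus $D(F)\lesssim M$. Passing to the reversed walk only changes the signs of $k$ and $e$, so the same argument gives $D(F^*)\lesssim M$.

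\medskip
Step 3. \emph{Conclusion.} In the sum in \eqref{flux} only $x,y\in U$ occur. We split $\mu_{xy}=s_{xy}+k_{xy}+e_{xy}$. The part with $e$ is at most $3M$ in absolute value. The part with $s$ equals
\[
\frac12\sum_{x,y\in U}s_{xy}\big(F^*(x)F(y)-F^*(y)F(x)\big)\nabla_{xy}\varphi .
\]
The bracket is bounded by $|\nabla_{xy}F|+|\nabla_{xy}F^*|$, so this part is $O(M)$ by the Cauchy--Schwarz inequality and Step 2.

Finally, $k_{xy}\nabla_{xy}\varphi$ is symmetric in $x$ and $y$. By polarization and Lemma \ref{phase}, applied to $F\pm F^*$ with $\theta=\varphi$, the part with $k$ is $O(K\sqrt{M\cdot M/K^2})=O(M)$. Hence $J_S(a,b)\lesssim M$.
\end{proof}

The second bound is probabilistic.

\begin{proposition}\label{exit}
Let $\Psi:(0,\infty)\to(0,\infty)$ satisfy $\Psi(r)\le C(r/r')^N\Psi(r')$ for $0<r'\le r$, and let $0<\varepsilon<1$. Assume that for all $x\in V$ and $r>0$
\[
\mathbb P_x\big(\rho(X_n)\ge\rho(x)-r\ \text{ for all }n\le\Psi(r)\big)\ge\varepsilon,\qquad\sum_{y:\,\rho(y)>\rho(x)+r}\mu_{yx}\le C\frac{\mu(x)}{\Psi(r)} .
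\]
Then $T(r)\gtrsim\Psi(r)$.
\end{proposition}

\begin{proof}
Fix $a,b,S$ as in \eqref{T}. For $j\ge1$ put
\[
a_j=b-\frac{b-a}j,\qquad\delta_j=\frac{a_{j+1}-a_j}2=\frac{b-a}{2j(j+1)},\qquad J_j=J_S(a_j,b).
\]
A crossing $\gamma$ counted in $J_j$ begins with a crossing $\gamma'$ counted in $J_{j+1}$. We distinguish three possibilities.

If $|\gamma|>\Psi(\delta_j)$, then \eqref{length} bounds the total weight of such $\gamma$ by $\mu(S)/\Psi(\delta_j)$.

If the last step of $\gamma'$ lowers $\rho$ by more than $\delta_j$, then \eqref{entrance} and the second hypothesis bound the total weight by $C\mu(S)/\Psi(\delta_j)$.

Otherwise $\gamma'$ ends at a vertex with $\rho>a_j+\delta_j$, and the rest of $\gamma$ lowers $\rho$ by more than $\delta_j$ within $\Psi(\delta_j)$ steps. By the first hypothesis, these paths have total weight at most $(1-\varepsilon)J_{j+1}$.

Thus $J_j\le(1-\varepsilon)J_{j+1}+(C+1)\mu(S)/\Psi(\delta_j)$. Since $J_j\le\mu(S)$ for all $j$ by \eqref{length}, iteration gives
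\[
J_S(a,b)=J_1\lesssim\mu(S)\sum_{j\ge1}\frac{(1-\varepsilon)^{j-1}}{\Psi(\delta_j)}\lesssim\Big(\frac r{b-a}\Big)^N\frac{\mu(S)}{\Psi(r)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{cases}]
Let $r$ be large. Note that $|\nabla\chi|\le\min\{1,|\nabla\rho|/r\}$. In cases (a)--(c) we use Proposition \ref{sector}.

In case (a), take $k=0$ and $K=1$. The left side of \eqref{moment} vanishes unless $\rho(x)\ge r/4$, and is then $\lesssim(r^{-2}+r^{1-\beta}r^{-1})\mu(x)\lesssim r^{-\beta}\mu(x)$.

In case (b), and in case (c) with $\beta\ge1$, take $e=0$ and $K=K(r)$. The left side of \eqref{moment} is again $\lesssim r^{-\beta}\mu(x)$.

In case (c) with $\beta<1$, take $k=0$ and $K=1$, so that $|e|\le s$. The hypothesis gives $\sum_{y:\,|\nabla_{xy}\rho|>t}s_{xy}\lesssim t^{-\beta}\mu(x)$ for all $t>0$; for $t<1$ this is trivial. Integrating over $0<t<r$ gives $\sum_ys_{xy}\min\{1,|\nabla_{xy}\rho|/r\}\lesssim r^{-\beta}\mu(x)$.

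Case (d) is Proposition \ref{exit} with $\Psi(r)=cr^\beta$ and $N\ge\beta$.

So $T(r)\gtrsim r^\beta$ in all cases, and we may take $R_n=n^{1/\beta}$ in Theorem \ref{main}. Since $\mu(B_r)$ is nondecreasing, each of \eqref{test} and \eqref{beta} is then equivalent to $\sum_j2^{j\beta\sigma}\mu(B_{2^j})^{1-\sigma}=\infty$.
\end{proof}

\section{Examples}\label{s4}

We now show that \eqref{beta} cannot be weakened in any case of Theorem \ref{cases}.

\begin{theorem}\label{sharp}
Fix one of the cases \textup{(a)--(d)} and a value of $\beta$ allowed in it. Let $v:\{1,2,\dots\}\to(0,\infty)$ be nondecreasing with
\[
\sum_{n=1}^\infty\frac{n^{\beta\sigma-1}}{v(n)^{\sigma-1}}<\infty .
\]
Then there are a locally finite weighted graph and a function $\rho$ that satisfy the hypotheses of that case, such that $\mu(B_n)\le v(n)$ for all $n\ge1$ and the equation $\Delta u+u^\sigma=0$ has a positive solution. In cases \textup{(a)} and \textup{(b)}, and whenever $\beta\ge2$, the function $\rho$ is the graph distance from $o$.
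\end{theorem}

\begin{proof}
We first regularize $v$. Put
\[
\alpha_n=\frac{n^{\beta\sigma}}{v(n)^{\sigma-1}},\qquad A_n=\sum_{k\ge1}\frac{\alpha_k}k\min\Big\{\frac nk,\frac kn\Big\}^{\beta/2}.
\]
Then $A_n\lesssim1$ and $\sum_nA_n/n<\infty$. For $k\le n$ we have $(k/n)^{\beta/2}\le A_n/A_k\le(n/k)^{\beta/2}$. The terms with $n/2\le k\le n$ show that $A_n\gtrsim\alpha_n$. Define
\[
g_n=(A_nn^{-\beta})^{\frac1{\sigma-1}},\qquad d_n=g_n-g_{n+1},\qquad m_n=\frac{n^{\beta-1}}{g_n}.
\]
Then $g_n$ decreases, $g_{2n}\approx g_n\approx g_n-g_{2n}$, and
\begin{equation}\label{seq}
d_n\approx\frac{g_n}n,\qquad m_ng_n^\sigma=\frac{A_n}n,\qquad\sum_{k\le n+1}m_k\lesssim\frac{n^\beta}{g_n}\lesssim v(n).
\end{equation}

In each construction we give weights without loops, with vertex measure $\mu_0$, and a function $g>0$ such that
\[
L(x):=\sum_y\mu_{xy}\big(g(x)-g(y)\big)\gtrsim\mu_0(x)g(x)^\sigma .
\]
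For large $\Lambda$ we can then add loops so that $\mu(x)=\Lambda L(x)/g(x)^\sigma$. The function $u=\Lambda^{-1/(\sigma-1)}g$ solves the equation. It suffices to check that $\mu(B_n)\lesssim v(n)$, since all weights may be multiplied by a small constant.

\medskip
{\bf Cases (a) and (b).} Let $V=\{n^+,n^-:n\ge1\}$ be a ladder, with $o=1^+$, $g(n^+)=g_n$ and $g(n^-)=2g_n$. The weights are
\begin{gather*}
\mu_{n^+,(n+1)^+}=\mu_{(n+1)^-,n^-}=c_n+a_n,\qquad\mu_{(n+1)^+,n^+}=\mu_{n^-,(n+1)^-}=c_n,\\
\mu_{n^+,n^-}=p_n,\qquad\mu_{n^-,n^+}=q_n:=p_n+a_n-a_{n-1},
\end{gather*}
where $a_0=0$. So the walk drifts outwards on one rail and inwards on the other, and \eqref{balance} holds. Put $H_n=c_nd_n$ and $\Theta_n=3H_n+a_n(g_n+d_n)$, and let $H_0=\Theta_0=d_0=0$. Direct computation gives
\begin{align}
L(n^+)&=H_n-H_{n-1}+a_nd_n-p_ng_n,\label{Lp}\\
L(n^-)&=2(H_n-H_{n-1})-2a_{n-1}d_{n-1}+q_ng_n,\label{Lm}
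\end{align}
and $L(n^+)+L(n^-)=\Theta_n-\Theta_{n-1}$.

For small $\varepsilon>0$, we determine $c_n$, $a_n$ and $p_n$, in this order, by prescribing
\[
H_n=\varepsilon n^{\beta-2},\qquad\Theta_n=1+2\varepsilon\sum_{k\le n}\frac{A_k}k,\qquad L(n^+)=\varepsilon\frac{A_n}n\qquad(n\ge1).
\]
Then $L(n^-)=\varepsilon A_n/n$ for $n\ge2$, and $L(1^-)=1+\varepsilon A_1$. Since $\beta\le2$, we have $H_n\le\varepsilon$ and $|H_n-H_{n-1}|\lesssim\varepsilon/n$. So, uniformly for small $\varepsilon$, we have $a_n\approx1/g_n$ and $a_nd_n\approx1/n$. By \eqref{Lp} and \eqref{Lm}, also $p_n\approx q_n\approx1/(ng_n)$. In particular all weights are positive.

Fix such an $\varepsilon$. Then $c_n\approx m_n$, and $\mu_0(n^\pm)\approx m_n$ because $\beta\ge1$. Also $L(n^\pm)\approx m_ng_n^\sigma$. Hence $\mu(n^\pm)\approx m_n$, and $\mu(B_n)\lesssim v(n)$ by \eqref{seq}.

At $x=n^\pm$ we have $\sum_y|\mu_{xy}-\mu_{yx}|\lesssim1/g_n=n^{1-\beta}m_n$, which is (a).

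For (b), note that the antisymmetric part of the weights is that of the cycles
\[
n^+\to(n+1)^+\to(n+1)^-\to n^-\to n^+,
\]
taken with weights $a_n$. The $n$-th cycle contributes
\[
\frac{a_n}4\big(Y_n(f)Z_n(\tilde f)-Z_n(f)Y_n(\tilde f)\big)
\]
to the form in the definition of $K(r)$, where
\begin{align*}
Y_n(f)&=f(n^+)-f(n^-)+f((n+1)^+)-f((n+1)^-),\\
Z_n(f)&=f((n+1)^+)-f(n^+)+f((n+1)^-)-f(n^-).
\end{align*}
We have $\sum_n\big(c_nZ_n(f)^2+p_nY_n(f)^2\big)\lesssim D(f)$ and $a_n/\sqrt{c_np_n}\approx n^{1-\beta/2}$. Only cycles with $n\le r+1$ meet $B_r$. The Cauchy--Schwarz inequality gives $K(r)\lesssim r^{1-\beta/2}$.

\medskip
{\bf Cases (c) and (d) with $\beta\ge2$.} Let $V=\{1,2,\dots\}$, $\rho(n)=n-1$, $g(n)=g_n$, and
\[
\mu_{n,n+1}=\mu_{n+1,n}=\frac1{d_n}\sum_{k\le n}\frac{A_k}k\approx\frac n{g_n}\lesssim m_n .
\]
Then $L(n)=A_n/n$ and $\mu(n)=\Lambda m_n$, so the volume bound holds. Case (c), where $\beta=2$, is clear.

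In (d) the second condition holds because the steps are bounded. The first is trivial for $r<1$ (with $c<1$) and for $r\ge n$, where $n$ is the starting point. So let $1\le r<n$ and put $f(k)=(g_k-g_n)_+^2$. Then $\Delta f(k)=0$ for $k>n$. For $n/2\le k\le n$, since $\Delta g\le0$,
\[
\Delta f(k)\le\sum_yP(k,y)(g_y-g_k)^2\lesssim n^{2-\beta}(g_n/n)^2 .
\]
On the other hand, $f(k)\gtrsim r^2(g_n/n)^2$ for $k\le n-r/2$. By optional stopping, the walk from $n$ reaches $\{k\le n-r/2\}$ within $t$ steps with probability $\lesssim tn^{2-\beta}r^{-2}\le tr^{-\beta}$. This gives (d) with a small $c$.

\medskip
{\bf Cases (c) and (d) with $\beta<2$.} Let $V=\{1,2,4,8,\dots\}$, $\rho(n)=n-1$, $g(n)=g_n$, and
\begin{equation}\label{lac}
\mu_{n,2n}=\mu_{2n,n}=\omega_n:=\frac1{g_n-g_{2n}}\sum_{k\in V,\,k\le n}A_k\approx\frac1{g_n}.
\end{equation}
Then $L(n)=A_n$ and $\mu(n)=\Lambda n^\beta/g_n$. Summing over $V$ gives $\mu(B_n)\lesssim n^\beta/g_n\lesssim v(n)$ for every integer $n\ge1$.

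At each step the walk leaves $n$ with probability $\approx n^{-\beta}$, by a jump of size at most $n$. Thus (c) follows from $n^{-\beta}\min\{1,n^2/r^2\}\le r^{-\beta}$. Both conditions in (d) are trivial for $r\ge n$, and for $r<n$ they follow from $n^{-\beta}\le r^{-\beta}$.
\end{proof}

\begin{remark}\label{p0}
For $\beta=1$ there are examples for \eqref{E} that have bounded degree, have no loops, and satisfy $(p_0)$. In \eqref{lac}, replace the edge $\{n,2n\}$ by two directed paths of $n$ steps, one in each direction, and give each step the weight $\omega_n$. For the graph distance, the volume of $B_n$ is still $\lesssim n/g_n\lesssim v(n)$.

Keep $g$ at the old vertices. At a new vertex that lies $j$ steps before the end $y$ of one of these two paths, put $g=g_y+j\varepsilon g_n^\sigma$. There $-\Delta g=\varepsilon g_n^\sigma$, and $g\lesssim g_n$ because $ng_n^\sigma=A_ng_n$. At an old vertex $n$, for small $\varepsilon$,
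\[
L(n)\ge A_n-C\varepsilon ng_n^{\sigma-1}\ge A_n/2\gtrsim\mu(n)g_n^\sigma .
\]
So a small multiple of $g$ solves \eqref{E}. Taking $v(n)=n^\alpha$ with $\frac\sigma{\sigma-1}<\alpha\le\frac{2\sigma}{\sigma-1}$ shows that the volume tests of \cite{GHS,GHHS} fail on directed graphs.
\end{remark}

\begin{remark}
Neither of the two infima in \eqref{T} can be omitted, even for symmetric graphs.

Suppose first that only $a=r/2$, $b=r$ were used. On the half-line $\{0,1,\dots\}$ with $\mu_{n,n+1}=\mu_{n+1,n}=2^n$ we would get $T(r)\gtrsim2^{r/2}$, while $\mu(B_r)\approx2^r$. Then \eqref{test} would hold for $\sigma\le2$ with $R_n=2\log_2(n+1)$. However, a small multiple of $(3/4)^n$ solves \eqref{E}.

Suppose next that only $S=B_r$ were used. Take copies $V_0,V_1,\dots$ of the half-line from the proof of Theorem \ref{sharp}, with $\beta=2$ and $v(n)=n^\alpha$, where $\alpha>\frac{2\sigma}{\sigma-1}$. For $k\ge1$, add a loop of weight $k^{\alpha'}$ at the root of $V_k$, where $\alpha'>\alpha$. On each $V_k$, a small multiple of $g$ satisfies $\Delta u+2u^\sigma\le0$. Now join the root of $V_k$ to the vertex of $V_0$ at distance $k-1$ from its root, by an edge of weight at most $1$. If these weights are small enough, \eqref{E} holds on the resulting graph.

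For the graph distance from the root of $V_0$, we have $\mu(B_r)\approx r^{\alpha'+1}$ and $J_{B_r}(a,b)\lesssim r^{\alpha+1}$. So we would get $T(r)\gtrsim r^{\alpha'-\alpha}$, and \eqref{test} would hold once $\alpha'\ge\alpha\sigma+\sigma-1$.
\end{remark}

\end{document}
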